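\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\newcommand{\Case}[2]{\medskip\noindent\emph{Case #1. #2}}

\title{Transitive groups of prime-squared degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Dobson--Witte classification of the transitive
groups of degree $p^2$ whose Sylow $p$-subgroup is not $\Z_p\wr\Z_p$, and of
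their analogue of Burnside's theorem. The original proof quotes theorems of
Wielandt and Jones on groups of degree $p^2$, and several results on codes and
Cayley graphs. We assume none of these, and obtain the theorems of Wielandt and
Jones along the way. The list of doubly transitive groups is used only to name
the doubly transitive groups that occur.

\medskip\noindent
\emph{Keywords:} permutation group, Sylow subgroup, polynomial function
\end{abstract}

\section{Introduction}

The transitive groups of prime degree are governed by a theorem that Burnside
published in 1901. Throughout, $p$ is a prime.

\begin{theorem}[Burnside, \cite{Burnside}]\label{burnside}
A transitive group of degree $p$ whose Sylow $p$-subgroup is not normal is
doubly transitive.
\end{theorem}

Dobson and Witte \cite{DW} found the counterpart of this theorem in
degree~$p^2$, and used it to classify the transitive groups of that degree whose
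Sylow $p$-subgroup is smaller than $\Z_p\wr\Z_p$. The purpose of this paper is
to give a simpler proof of both results. We begin by naming the $p$-groups
involved.

\begin{definition}\label{groups}
Let $S_{p^2}$ act, on the left, on $\F_p\times\F_p$.
\begin{itemize}
\item For $1\le i\le p$, let $U_i$ be the space of polynomial functions
$\F_p\to\F_p$ of degree less than~$i$. Put $t_b(x,y)=(x,y+b(x))$ and
$Q_i=\{t_b:b\in U_i\}$.
\item Let $\rho(x,y)=(x+1,y)$. Let $\tau$ be the map $m\mapsto m+1$ of
$\Z_{p^2}$, where $(x,y)$ is identified with $x+py$ for $0\le x,y<p$.
\item Let $P_i=\la\tau\ra Q_i$ and $P_i'=\la\rho\ra Q_i$. Both have order
$p^{i+1}$.
\end{itemize}
These are the groups so denoted in \cite{DW}. In particular, $P_1=\Z_{p^2}$,
$P_1'=\Z_p\times\Z_p$, and $P_p=P_p'=\Z_p\wr\Z_p$. Conjugate subgroups of
$S_{p^2}$ are called \emph{equivalent}. A primitive group that is not doubly
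transitive is \emph{simply primitive}.
\end{definition}

\begin{theorem}[Dobson--Witte, \cite{DW}]\label{mainA}
Let $P$ be a Sylow $p$-subgroup of a transitive group $G\le S_{p^2}$. If $G$ is
not doubly transitive, and $P$ is not equivalent to $\Z_p\times\Z_p$,
$P_{p-1}'$ or $\Z_p\wr\Z_p$, then $P\tl G$.
\end{theorem}

\begin{theorem}[Dobson--Witte, \cite{DW}]\label{mainB}
Let $P$ be a Sylow $p$-subgroup of a transitive group $G\le S_{p^2}$, and
suppose $P\not\cong\Z_p\wr\Z_p$. Up to equivalence, one of the following holds.
\begin{enumerate}
\item\label{B1} $G$ is doubly transitive. Moreover, $G$ is $A_{p^2}$ or
$S_{p^2}$; or $\PSL(d,q)\le G\le\PGammaL(d,q)$ with $(q^d-1)/(q-1)=p^2$; or
$\Z_p\times\Z_p\le G\le\AGL(2,p)$.
\item\label{B2} $G$ is simply primitive and $P=\Z_p\times\Z_p$. Moreover,
$P\le G\le\AGL(2,p)$, or $G$ has a transitive, imprimitive subgroup of index~$2$
that lies in $S_p\times S_p$.
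\item\label{B3} $G$ is imprimitive, $P$ is isomorphic to neither
$\Z_p\times\Z_p$ nor $P_{p-1}'$, and $P\le G\le N_{S_{p^2}}(P)$.
\item\label{B4} $G$ is imprimitive, $P=\Z_p\times\Z_p$, and
$G\le S_p\times S_p$.
\item\label{B5} $G$ is imprimitive, $P=P_{p-1}'$, and $G=LP$ for a group $L$
with $\Z_p\times\Z_p\le L\le S_p\times\AGL(1,p)$.
\end{enumerate}
The normalizers in \eqref{B3} are given in Lemma~\ref{normP}, and the transitive
subgroups of $S_p\times S_p$ in Remark~\ref{goursat}.
\end{theorem}

The proof in \cite{DW} takes conclusion \eqref{B2} from Wielandt
\cite{WielandtOhio} (see also \cite{JonesSoomro}) and conclusion \eqref{B4} from
Jones \cite{Jones}. For the other cases it relies on theorems about
automorphisms of codes \cite{Huffman,KS}, on results about Cayley graphs
\cite{AP,Godsil}, on the fact that $\Z_{p^2}$ is a Burnside group, and on
Burnside's transfer theorem and the Schur--Zassenhaus theorem. Our proof quotes
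only Theorem~\ref{burnside}, Jordan's theorem on primitive groups containing a
cycle, and, for conclusion \eqref{B1} alone, the list of doubly transitive
groups.

These results are recalled in \S\ref{Known}. In \S\ref{BurnsideSection} we prove
Theorem~\ref{mainA}. An imprimitive group either lies in $S_p\times S_p$ or
normalizes $Q_i$. In the latter case, a comparison of degrees handles
$2\le i\le p-2$, and one homomorphism to $\AGL(1,p)$ handles $P_1$ and $P_{p-1}$
together. In \S\ref{ImprimSection}, an averaging argument handles $P_1'$ and
$P_{p-1}'$ together.

A reader who is content to quote Wielandt's theorem, as \cite{DW} does, may skip
Lemma~\ref{primitive} and \S\ref{PrimSection}, where we prove it. The main point
there is that affine functions satisfy a ``midpoint identity'' that is preserved
by $G$, whereas some quadratic form violates it. Theorem~\ref{mainB} is proved
at the end of \S\ref{Overgroups}.

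Several of our ingredients come from earlier work. The description of the
$p$-groups by cyclic codes, the attention to coordinate sums, and the use of
minimal supports are all in \cite{DW}. Lemmas~\ref{pgroups} and~\ref{normP} are
due to \cite{HJP} and \cite{DW}. Lemma~\ref{normQ} amounts to a case of D\"ur's
theorem on Reed--Solomon codes \cite{Dur}; see \cite{CLLS} for a recent
elementary treatment of their permutation automorphisms. The first half of the
proof of Lemma~\ref{kernel} is the usual argument for subdirect products, and
the second half composes relations between doubly transitive actions, as in
\cite{CameronLinked}. Lemma~\ref{schur} and its application to $\Z_{p^2}$ are
Schur's (see \cite[Ch.~IV]{Wielandt}), and the averaging in
Lemma~\ref{average} is that of Gasch\"utz.

The study of $G$-invariant spaces of polynomial functions is Wielandt's method
\cite{WielandtOhio}. Transporting an identity for linear functions by elements
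of $G$ is the idea behind Schur's and M\"uller's proofs of
Theorem~\ref{burnside} \cite{Muller}. For graphs defined by sets of directions
in the plane, there is another approach through R\'edei's theorem
\cite{DKM,MPY}. We do not know an earlier source for the argument with the
midpoint identity.

\section{Some classical results}\label{Known}

\subsection{Doubly transitive groups}

\begin{theorem}[Jordan, see {\cite[\S13]{Wielandt}}]\label{jordan}
A primitive group of degree greater than $p$ that contains a $p$-cycle is doubly
transitive.
\end{theorem}

The next result depends on the classification of the finite simple groups.

\begin{theorem}[{\cite[Theorem 5.3]{Cameron}, \cite[\S7.7]{DM}}]\label{list}
Let $G$ be doubly transitive of degree $m$. Then $G$ has a regular, normal,
elementary abelian subgroup; or $G\ge A_m$; or
$\PSL(d,q)\le G\le\PGammaL(d,q)$ with $m=(q^d-1)/(q-1)$; or $m$ is one of
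\[
q^2+1,\quad q^3+1,\quad 2^{d-1}(2^d\pm1),\quad
11,\ 12,\ 15,\ 22,\ 23,\ 24,\ 28,\ 176,\ 276,
\]
where $q>2$ is a prime power and $d\ge3$.
\end{theorem}

None of the displayed numbers is $p^2$. For the first two, note that
$(p-1)(p+1)$ is a prime power only when it is $3$ or $8$.

\subsection{Subgroups of $S_p\times S_p$}

\begin{remark}[Goursat]\label{goursat}
Let $G\le S_p\times S_p$ be transitive. Let $H$ be its first projection, and let
$1\times K=G\cap(1\times S_p)$. Both $H$ and $K$ are transitive, since $p^2$
divides $|G|$. For $(\sigma,\sigma')\in G$, the coset $\phi(\sigma)=\sigma'K$
depends only on $\sigma$. So $\phi\colon H\to N_{S_p}(K)/K$ is a homomorphism,
and $G=\{(\sigma,\sigma')\in H\times N_{S_p}(K):\phi(\sigma)=\sigma'K\}$.
\end{remark}

\subsection{Polynomial functions and invariant functions}

We identify a function $\F_p^m\to\F_p$ with the unique polynomial of degree less
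than $p$ in each variable that represents it. The sum $\sum_{x\in\F_p}x^k$ is
$-1$ if $k$ is a positive multiple of $p-1$, and is $0$ otherwise. Hence, for
$i<p$, the orthogonal complement of $U_i$ under $(b,c)\mapsto\sum_x b(x)c(x)$ is
$U_{p-i}$. If $Y$ has total degree less than $p$, then
\begin{equation}\label{taylor}
Y(u+tw)-Y(u)=\sum_{k=1}^{p-1}\frac{t^k}{k!}\,\partial_w^kY(u).
\end{equation}
By interpolation in $t$, each directional derivative $\partial_w^kY$ with
$k\ge1$ is a linear combination of these differences.

Suppose $G$ acts on a finite abelian group $V$ and contains its translations.
Call a function $\alpha$ on $V$ \emph{invariant} if
$\alpha(gu-gv)=\alpha(u-v)$ for all $g\in G$ and $u,v\in V$. Equivalently,
$\alpha$ is constant on the orbits of the stabilizer $G_0$. Pointwise products
of invariant functions are invariant. So are convolutions, because
$(\alpha*\beta)(u-v)=\sum_w\alpha(u-w)\beta(w-v)$.

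\begin{lemma}[Schur]\label{schur}
In this situation, let $S\subseteq V$ be a union of $G_0$-orbits.
\begin{enumerate}
\item\label{S1} For each prime $q$, the function
$v\mapsto|\{s\in S:qs=v\}|\bmod q$ is invariant.
\item\label{S2} If $G$ is primitive and $S\not\subseteq\{0\}$, then $S$
generates $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function in \eqref{S1} is the $q$th convolution power, modulo $q$, of the
indicator function of $S$. For \eqref{S2}, the cosets of $\la S\ra$ are the
components of the $G$-invariant graph that joins $u$ to $v$ when $u-v\in S$.
\end{proof}

\section{Burnside's Theorem in degree $p^2$}\label{BurnsideSection}

In this section, the \emph{blocks} are the sets $B_x=\{x\}\times\F_p$. Let
$\Gamma$ be the group of all maps
\[
[\sigma,a,b]\colon(x,y)\mapsto\bigl(\sigma(x),\,ay+b(x)\bigr),
\qquad \sigma\in S_p,\quad a\in\F_p^*,\quad b\in U_p.
\]
Those with $\sigma$ a translation and $a=1$ form $P_p$, which is a Sylow
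$p$-subgroup of $S_{p^2}$. Define
\[
\Sigma\colon\Gamma\to\AGL(1,p),\qquad
\Sigma[\sigma,a,b]\colon y\mapsto ay+\sum_x b(x).
\]
This is a homomorphism, since
$[\sigma,a,b][\sigma',a',b']=[\sigma\sigma',aa',ab'+b\circ\sigma']$. It kills
$\rho$ and $Q_{p-1}$, and sends $\tau$ to $y\mapsto y+1$.

\begin{lemma}\label{pgroups}
Every transitive subgroup $P$ of $P_p$ is conjugate in $\Gamma$ to some $P_i$ or
$P_i'$. These $2p-1$ groups are pairwise nonisomorphic.
\end{lemma}

\begin{proof}
Choose $g=[x\mapsto x+1,1,b]\in P$. The nonzero space $\{c:t_c\in P\}$ is closed
under translation of the variable, as we see by conjugating by $g$. By
\eqref{taylor} it is closed under differentiation, so it is some $U_i$, and
$P=\la g\ra Q_i$. Conjugating $g$ by $t_c$ adds $c(x+1)-c(x)$ to $b$, and every
function with sum zero has this form. Conjugating by $[1,a,0]$ multiplies $b$
by~$a$. We can therefore make $g$ equal to $\rho$ or $\tau$.

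Since $g^p$ adds $\sum_xb(x)$ to the second coordinate, $P_i'$ has exponent $p$
for $i<p$. On the other hand, $\tau\in P_i$ has order $p^2$.
\end{proof}

A Sylow $p$-subgroup of a transitive group of degree $p^2$ is transitive, as
point stabilizers have index $p^2$. So an imprimitive group of degree $p^2$ has
a conjugate that lies in the stabilizer $S_p\wr S_p$ of our block system and has
some $P_i$ or $P_i'$ as a Sylow $p$-subgroup. We call such a conjugate
\emph{standard}.

\begin{lemma}\label{normQ}
Let $i<p$. If $g\in S_{p^2}$ normalizes $Q_i$, then $g=[\sigma,a,b]\in\Gamma$.
If also $2\le i\le p-2$, then $\sigma\in\AGL(1,p)$.
\end{lemma}

\begin{proof}
The orbits of $Q_i$ are the blocks, and $Q_i$ induces the translation group on
each of them. Hence $g(x,y)=(\sigma(x),a(x)y+b(x))$, where $a$ has no zeros.
Conjugation by $g^{-1}$ shows that $c\mapsto(c\circ\sigma)/a$ preserves $U_i$.
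Taking orthogonal complements, $c\mapsto a\cdot(c\circ\sigma)$ preserves
$U_{p-i}$.

Put $k=\min(i,p-i)$. Then, for $e=a$ or $e=1/a$, the functions
$e_j(x)=e(x)\sigma(x)^j$ with $0\le j<k$ are polynomials of degree less than
$k$. If $k=1$, this says that $a$ is constant.

Suppose $k\ge2$. The relations $e_{j-1}e_{j+1}=e_j^2$ hold between polynomials,
because $2k-2<p$. Writing $e_1/e_0=r/s$ in lowest terms, we obtain
$e_{k-1}s^{k-1}=e_0r^{k-1}$. So $s^{k-1}$ divides $e_0$, and $\deg s\le1$. As
$e_0$ has no zero in $\F_p$, we may take $s=1$. Now $\sigma=r$ is nonconstant
and $\deg e_0+(k-1)\deg r\le k-1$. Hence $\deg r=1$ and $e_0$ is constant.
\end{proof}

\begin{lemma}\label{normP}
We have
\begin{align*}
N_{S_{p^2}}(P_i)&=P_{i+1}\rtimes
\{\,m\mapsto\beta m:\beta\in\Z_{p^2},\ \beta^{p-1}=1\,\}&&(1\le i<p),\\
N_{S_{p^2}}(P_i')&=P_{i+1}'\rtimes
\{\,(x,y)\mapsto(\lambda x,ay):\lambda,a\in\F_p^*\,\}&&(2\le i<p).
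\end{align*}
\end{lemma}

\begin{proof}
Let $P$ be one of these groups, with normalizer $N$. The only central subgroup
of order $p$ in $P$ is $Q_1$. This is clear for $P_1$. For $i\ge2$, a central
element commutes with $Q_2$, so it is some $t_b$, and it commutes with $\rho$ or
$\tau$, so $b$ is constant.

Thus $N$ permutes the blocks and normalizes $Q_i$. By Lemma~\ref{normQ}, each
$g\in N$ is some $[\sigma,a,b]$. Since $\sigma$ normalizes the translations,
$\sigma(x)=\lambda x+\mu$. The homomorphism $g\mapsto(\lambda,a)$ has kernel
$N\cap P_p$. This kernel is $PQ_{i+1}$, because $t_c$ normalizes $P$ exactly when
$c(x+1)-c(x)\in U_i$. If $P=P_i$, then applying $\Sigma$ to
$g\tau g^{-1}\in\tau^\lambda Q_i$ gives $a=\lambda$. The stated complements
normalize $P$ and realize each remaining pair $(\lambda,a)$ exactly once.
\end{proof}

The next lemma includes the main step of Jones's theorem.

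\begin{lemma}\label{kernel}
Let $G$ be a standard imprimitive group with Sylow $p$-subgroup $P=P_i$ or
$P_i'$, where $i<p$. Then either $Q_i\tl G$, or $G$ is equivalent to a subgroup
of $S_p\times S_p$.
\end{lemma}

\begin{proof}
Let $K\tl G$ be the kernel of the action on the blocks, so $Q_i$ is a Sylow
$p$-subgroup of~$K$. The groups $K^B$ induced on the blocks are transitive and
mutually isomorphic, and $K$ embeds in their product. If they have normal Sylow
$p$-subgroups, then $Q_i$ is characteristic in $K$, and $Q_i\tl G$.

Assume they do not. Then $p\ge5$, and $K^B$ is doubly transitive by
Theorem~\ref{burnside}. A nontrivial normal subgroup of $K^B$ is transitive, so
it contains every Sylow $p$-subgroup of $K^B$. Distinct Sylow $p$-subgroups do
not commute, as $p^2\nmid p!$. So no two nontrivial normal subgroups of $K^B$
centralize each other.

Choose $1\ne N\tl K$ so that the set $X$ of blocks on which $N$ acts
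nontrivially is as small as possible. For $g\in G$, the normal subgroup
$[N,gNg^{-1}]$ of $K$ acts nontrivially on exactly the blocks in $X\cap gX$.
Hence the sets $gX$ partition the $p$ blocks, and $|X|$ is $1$ or $p$. If
$|X|=1$, then $N\cap Q_i$ contains some $t_b\ne1$ for which $b$ has $p-1$ zeros,
although $\deg b\le p-2$. So $|X|=p$. This means that $K$ is faithful on each
block. Therefore $i=1$, and the stabilizer $K_u$ of $u=(0,0)$ has order prime
to~$p$.

We claim that $K_u$ fixes a point of $B_1$. Let $g$ be whichever of $\rho$ and
$\tau$ lies in $P$. Then $g$ commutes with $Q_1$, and $g^p(0,y)=(0,y+c)$ for a
constant $c$. Let $\{g(0,d):d\in D\}$ be an orbit of $K_u$ on $B_1$. We have
$\emptyset\ne D\ne\F_p$, because $p\nmid|K_u|$. The arcs
\[
g^j(0,y)\longrightarrow g^{j+1}(0,y+d)\qquad(0\le j<p,\ y\in\F_p,\ d\in D)
\]
form a $K$-invariant digraph, since those with $j=0$ form a $K$-orbit and $g$
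normalizes $K$. The walks of length $p$ from $u$ to $(0,y)$ correspond to the
solutions of $c+d_1+\dots+d_p=y$ in $D$. By double transitivity, their number is
the same for all $y\ne0$. So, with $\zeta=e^{2\pi\sqrt{-1}/p}$, the nonzero number
$\eta=\sum_{d\in D}\zeta^d$ satisfies $\zeta^c\eta^p\in\Z$.

All Galois conjugates of $\eta$ thus have the same $p^2$th power, so they differ
from $\eta$ by powers of $\zeta$. Their product is rational, so
$\eta^{p-1}\in\Q\zeta^j$ for some $j$. Dividing $\eta^p$ by $\eta^{p-1}$ gives
$\eta\in\Q\zeta^k$ for some $k$. In a rational linear relation among
$1,\zeta,\dots,\zeta^{p-1}$, all coefficients are equal. Hence $D$ or its
complement is a single point, which proves the claim.

Point stabilizers in $K$ all have the same order, so $K_u=K_v$ for some
$v\in B_1$. Conjugating by powers of $g$, we find that $K_u$ is the stabilizer
of a point in every block. That point is unique, as $K^B$ is doubly transitive.
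So the classes of the $G$-invariant equivalence relation $K_v=K_w$ meet every
block exactly once. Using these classes as the second coordinate, we have
$G\le S_p\times S_p$.
\end{proof}

\begin{lemma}\label{primitive}
If $G$ is simply primitive of degree $p^2$, then its Sylow $p$-subgroup $P$ is
regular and elementary abelian.
\end{lemma}

\begin{proof}
Suppose not. Let $Z$ be a central subgroup of $P$ of order $p$; it has $p$
orbits of size $p$. We claim that
\begin{itemize}
\item[($*$)] if $B$ is a $Z$-orbit and $u\notin B$, then $\{u\}\times B$ lies in
one orbit of $G$ on pairs.
\end{itemize}

If $|P|>p^2$, then $P_u\ne1$. The points $v$ with $P_v=P_u$ form a proper block
of $P$ containing $Zu$, so they form $Zu$. The $p$-group $P_u$ stabilizes one of
the $p$ orbits of $Z$, hence all of them. It acts nontrivially on $B$, hence
transitively, and ($*$) follows.

Otherwise, $P$ is the translation group of $\Z_{p^2}$, and $Z=p\Z_{p^2}$. Let
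$S$ be a $G_0$-orbit, and take $q=p$ in Lemma~\ref{schur}\eqref{S1}. The
resulting function is supported in $Z$, so it vanishes away from $0$ by
Lemma~\ref{schur}\eqref{S2}. For $s\in S\setminus Z$, its value at $ps$ is
$|S\cap(s+Z)|\bmod p$. Hence $s+Z\subseteq S$, which gives ($*$).

Let $h$ be the $p$-cycle that agrees with a generator of $Z$ on one $Z$-orbit
and fixes all other points. By ($*$), $h$ preserves every orbit of $G$ on pairs.
But $\la G,h\ra$ is doubly transitive by Theorem~\ref{jordan}. So $G$ is doubly
transitive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
By Lemma~\ref{primitive}, $G$ is imprimitive, and we may assume it is standard,
with $|P|=p^{i+1}$ and $i<p$. Since $P\not\cong\Z_p\times\Z_p$,
Lemma~\ref{kernel} gives $Q_i\tl G$. So $G\le\Gamma$ by Lemma~\ref{normQ}.

Let $\bar G$ be the group induced on the blocks. It suffices to show that
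$\bar G\le\AGL(1,p)$, for then $G$ normalizes $P_p$, and $P=G\cap P_p\tl G$. If
$2\le i\le p-2$, this is Lemma~\ref{normQ}. Otherwise, $P=P_i$ by hypothesis. As
$\Sigma(\tau)\ne1$, the normal subgroup $G\cap\ker\Sigma$ has Sylow $p$-subgroup
$P\cap\ker\Sigma=Q_i$. Its image in $\bar G$ is therefore a normal subgroup of
order prime to $p$, which must be trivial. Thus $\bar G$ is a quotient of
$\Sigma(G)\le\AGL(1,p)$. So its Sylow $p$-subgroup, the translation group, is
normal, and $\bar G\le\AGL(1,p)$.
\end{proof}

\section{Overgroups of $\Z_p\times\Z_p$ and of $P_{p-1}'$}\label{Overgroups}

\subsection{Imprimitive groups}\label{ImprimSection}

\begin{lemma}\label{average}
Suppose $G\le S_{p^2}$ has Sylow $p$-subgroup $P_i'$, where $i<p$, and
$Q_i\tl G$. Then $G$ is equivalent to $LP_i'$ for a group $L$ with
$P_1'\le L\le S_p\times\AGL(1,p)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{normQ}, $G\le\Gamma$. An element $g=[\sigma,a,b]$ sends the graph
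of a function $c$ to the graph of $g\cdot c=(ac+b)\circ\sigma^{-1}$. This is an
affine action on $U_p$. Its linear part is conjugation on $Q_p$, which for
$g\in G$ preserves $U_i$. So $G$ acts affinely on $U_p/U_i$. As $P_i'$ fixes
$0$, the orbit of $0$ has size prime to $p$. Its centroid $c+U_i$ is therefore
defined, and is fixed by $G$.

Replace $G$ by $t_c^{-1}Gt_c$. Now $g\cdot0\in U_i$ for every
$g=[\sigma,a,b]\in G$, so $[\sigma,a,0]=t_{g\cdot0}^{-1}\,g$ lies in $G$. Thus
$G=HQ_i$, where $H$ is the group of these elements $[\sigma,a,0]$. Taking
$g=t_c^{-1}\rho t_c$ shows that $\rho\in H$. Put $L=HQ_1$.
\end{proof}

\subsection{Simply primitive groups}\label{PrimSection}

\begin{theorem}[Wielandt, \cite{WielandtOhio}]\label{wielandt}
Let $G$ be a simply primitive group on $V=\F_p^2$ that contains the
translations. Then $G\le\AGL(2,p)$, or, in suitable linear coordinates,
$G\le S_p\wr S_2$ in its product action.
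\end{theorem}

We keep these hypotheses until the theorem is proved. The primitive groups of
degree $4$ are doubly transitive, so $p$ is odd. A \emph{form} is a homogeneous
polynomial.

\begin{lemma}\label{form}
There is a nonzero invariant form $f$ of even degree $n$, with $2\le n\le p-1$.
\end{lemma}

\begin{proof}
Let $\A$ be the algebra of even invariant functions $V\to\F_p$. It contains $1$
and the indicator function $\delta=(1-x^{p-1})(1-y^{p-1})$ of $0$. If these
spanned $\A$, then $G_0$ would have just two orbits $S$ and $-S$ on
$V\setminus\{0\}$, each of even size $(p^2-1)/2$. Then $G$ would contain an
involution, interchanging some $u\ne v$, and $u-v$ would lie in the same orbit
as $v-u$. Hence $\A\ne\la1,\delta\ra$.

By Lemma~\ref{schur}\eqref{S1} for the primes $q<p$, the space $\A$ is stable
under the substitutions $u\mapsto\lambda u$ with $\lambda\in\F_p^*$. So it is
the direct sum of the spaces
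\[
\A_n=\{\alpha\in\A:\alpha(\lambda u)=\lambda^n\alpha(u)
\text{ for all }\lambda\in\F_p^*\},\qquad n\text{ even},\quad0\le n<p-1.
\]
The monomials in an element of $\A_n$ have degree congruent to $n$ modulo $p-1$.
If some $\alpha\in\A_0$ is not in $\la1,\delta\ra$, then subtracting multiples
of $\delta$ and $1$ from it leaves a nonzero form of degree $p-1$.

So assume $\A_0=\la1,\delta\ra$, and choose $0\ne\alpha\in\A_n$ with $n>0$. Put
$\beta=\alpha^{p-2}\in\A_{p-1-n}$. Then $\alpha*\beta\in\A_0=\la1,\delta\ra$.
So, for every linear form $\ell$,
\[
0=\sum_{u,v}\alpha(u)\beta(v)\,\ell(u+v)^{p-1}
=\binom{p-1}{n}\Bigl(\sum_u\alpha(u)\ell(u)^{p-1-n}\Bigr)
\Bigl(\sum_v\beta(v)\ell(v)^{n}\Bigr).
\]
(The other terms of the binomial expansion vanish, as one sees by scaling $u$.)
The right side is a form of degree $p-1$ in the coefficients of $\ell$, so one
of the two sums is the zero polynomial. By symmetry, suppose it is the first.
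Then $\sum_{u\in V}\alpha\,x^iy^j=0$ whenever $i+j=p-1-n$. This sum is the
coefficient of $x^{p-1-i}y^{p-1-j}$ in $\alpha$. So $\alpha$ has no monomial of
degree $n+p-1$, and is a form of degree~$n$.
\end{proof}

We now enlarge $G$ to the group of all permutations $g$ that satisfy
$f(gu-gv)=f(u-v)$ for all $u,v$. It suffices to prove the conclusion of
Theorem~\ref{wielandt} for this group. It is still primitive, and it is
normalized by the scalar maps. By Lemma~\ref{schur}\eqref{S2},
\begin{equation}\label{notline}
\text{the zero set of $f$ is not a line through $0$.}
\end{equation}

\begin{definition}
Let $M$ be the span of the functions $\ell\circ g$, where $\ell\colon V\to\F_p$
is affine and $g\in G$. Let $M_k$ be the space of forms of degree $k$ in $M$.
Note that $Y\circ g\in M$ whenever $Y\in M$ and $g\in G$.
\end{definition}

\begin{lemma}\label{graded}
We have $M=M_0\oplus\dots\oplus M_{p-2}$, and $M$ is closed under
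differentiation.
\end{lemma}

\begin{proof}
Let $T$ be the span of the functions $u\mapsto f(u-v)-f(u-w)$. They have degree
less than $n$. Since $f(gu-v)=f(u-g^{-1}v)$, the space $T$ is closed under
composition with $G$. By \eqref{taylor}, it contains the constants
$\partial_w^nf=n!\,f(w)$ and the linear forms $\partial_w^{n-1}f$.

If these linear forms had a common zero $v\ne0$, then
$(n-1)!\,(\partial_vf)(w)=\partial_v\partial_w^{n-1}f=0$ for all $w$. This would
make $f$ a multiple of a power of a linear form, contrary to \eqref{notline}. So
$T$ contains all affine functions, and $M\subseteq T$. Thus all degrees in $M$
are at most $p-2$. Stability under the scalar maps now gives the decomposition.
Stability under translations gives the derivatives, by \eqref{taylor}.
\end{proof}

\begin{lemma}\label{midpoint}
Some quadratic form does not belong to $M$.
\end{lemma}

\begin{proof}
Put $f^*=f^{p-2}$. Every $Y\in M$ satisfies the \emph{midpoint identity}
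\begin{equation}\label{mid}
\sum_{u\in V}\bigl(f^*(u-w)f(v-u)+f(u-w)f^*(v-u)\bigr)
\bigl(2Y(u)-Y(v)-Y(w)\bigr)=0
\end{equation}
for all $v,w\in V$. Indeed, if $Y$ is affine, then the reflection
$u\mapsto v+w-u$ fixes the first factor and negates the second. Also, since $f$
and $f^*$ are invariant, the identity for $Y\circ g$ at $(v,w)$ is the identity
for $Y$ at $(gv,gw)$.

Write the coordinates as $x_1,x_2$, and suppose that every $x_ix_j$ is in $M$.
In \eqref{mid}, take $Y=x_ix_j$ and $w=0$, and replace $u$ by $v-u$ in the terms
that contain $f^*(v-u)$. Putting $f_j=x_jf$ and dividing by $-2$, we get
\[
E_{ij}(v):=\sum_uf^*(u)\bigl(u_if_j(v-u)+u_jf_i(v-u)\bigr)=0
\qquad\text{for all }v\in V.
\]
As a formal polynomial in $v$, $E_{ij}$ has degree at most $n+1\le p$. It is
therefore a linear combination of $v_1^p-v_1$ and $v_2^p-v_2$, and has no
quadratic term. Euler's formula gives $\sum_j\partial_jf_j=(n+2)f$ and
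$\sum_iu_i(\partial_if)(-u)=-nf(u)$. Hence
\[
0=\sum_{i,j}(\partial_i\partial_jE_{ij})(0)=-2n(n+2)\sum_uf(u)^{p-1}.
\]
But $n$ and $n+2$ are even and lie strictly between $0$ and $2p$, so neither is
divisible by $p$. The last sum is $(p-1)k$, where $k$ is the number of lines
through $0$ on which $f$ is not identically zero. We have $1\le k\le p+1$, and
$k\ne p$ by \eqref{notline}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wielandt}]
If $M_2=0$, then Lemma~\ref{graded} shows that $M$ consists of affine functions,
so $G\le\AGL(2,p)$. Otherwise $p\ge5$, and $M_2$ has dimension $1$ or $2$ by
Lemma~\ref{midpoint}. If the dimension is $2$, then $M_2$ is the space of
quadratic forms killed by an operator $q(\partial_x,\partial_y)$, where $q$ is a
quadratic form with a double factor, with distinct factors over $\F_p$, or with
none. So, after a linear change of coordinates, one of the four cases below
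applies. Note that any operator $q(\partial_x,\partial_y)$ that kills $M_2$
kills $M$, because derivatives of order $k-2$ map $M_k$ into $M_2$.

\Case{1}{Assume $M_2$ is spanned by a nondegenerate form $h$.}
If $C\in M_3$, then $\partial_xC=ah$ and $\partial_yC=bh$, so
$a\,\partial_yh=b\,\partial_xh$. This forces $a=b=0$. Hence all degrees in $M$
are at most~$2$. Factor $h=\ell_1\ell_2$ over $\F_{p^2}$, with $\ell_1,\ell_2$
independent. For $g\in G$, the polynomials $\ell_1\circ g$ and $\ell_2\circ g$
are nonconstant of degree at most $2$. Their product has degree less than $p$,
so it is the polynomial $h\circ g\in M$, of degree at most $2$. Both factors are
therefore affine. So every $g$ is affine, contradicting $M_2\ne0$.

\Case{2}{Assume $M_2=\la x^2\ra$ or $\la x^2,xy\ra$.}
Here $\partial_y^2$ kills $M$. So $Y=x\circ g$ has the form $A(x)+B(x)y$, and so
does $Y^2=x^2\circ g$. Thus $B=0$. Every $g\in G$ therefore permutes the lines
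$x=\text{constant}$, contradicting primitivity.

\Case{3}{Assume $M_2=\la x^2,y^2\ra$.}
Here $\partial_x\partial_y$ kills $M$. Let $Y$ be $x\circ g$ or $y\circ g$. Then
$Y=A(x)+B(y)$, and $Y^2$ is also a sum of this kind. Hence
$(A(x)-A(x'))(B(y)-B(y'))=0$ for all $x,x',y,y'$, so $A$ or $B$ is constant.
Each coordinate of $g$ thus depends on only one variable, and
$G\le S_p\wr S_2$.

\Case{4}{Assume $M_2$ is the kernel of $q(\partial_x,\partial_y)$, with $q$
irreducible.}
Extend scalars to $\F_{p^2}$. The operator becomes a multiple of
$\partial_z\partial_{\bar z}$, where $z$ and $\bar z$ are independent conjugate
linear forms. The form $z$ identifies $V$ with $\F_{p^2}$, so the monomials
$z^i\bar z^j=z^{i+pj}$ with $0\le i,j<p$ are a basis for the functions on $V$.
Call such a monomial \emph{mixed} if $i,j\ge1$. Then $z^2\in M$, and no element
of $M$ involves a mixed monomial.

Let $d$ be the largest degree in $M$, so $2\le d\le p-2$. As $M$ is spanned by
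$1$ and the functions $z\circ g$ and $\bar z\circ g$, some $Y=z\circ g$ has
degree $d$. Note that $Y^2\in M$. By symmetry, we may write $Y=A(z)+B(\bar z)$
with $\deg A=d$ and $B(0)=0$. The only mixed monomials in $A(z)^2$ are
$z^s\bar z$ with $s\le2d-p<d$, and those in $B(\bar z)^2$ have the form
$z\bar z^s$. So if $B$ had degree $j\ge1$, the mixed monomial $z^d\bar z^j$ would
occur in $Y^2$. Hence $B=0$, and $z^{2d}$ occurs in $Y^2$. If $2d<p$, this
monomial has degree greater than $d$. If $2d>p$, it is the mixed monomial
$z^{2d-p}\bar z$. Both are impossible.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{mainB}]
If $G$ is doubly transitive, then \eqref{B1} follows from Theorem~\ref{list} and
the observation after it.

If $G$ is simply primitive, then Lemma~\ref{primitive} allows us to take $P$ to
be the translation group of $\F_p^2$, and Theorem~\ref{wielandt} applies. When
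$G\le S_p\wr S_2$, the imprimitive subgroup $G\cap(S_p\times S_p)$ contains $P$,
and has index $2$ because $G$ is primitive. This gives \eqref{B2}.

Finally, let $G$ be imprimitive and standard. If $P$ is neither $P_1'$ nor
$P_{p-1}'$, then Lemma~\ref{pgroups} and Theorem~\ref{mainA} give \eqref{B3}.
Otherwise, $P=P_i'$ with $i=1$ or $p-1$. By Lemma~\ref{kernel}, either \eqref{B4}
holds or $Q_i\tl G$. In the latter case, Lemma~\ref{average} gives \eqref{B5} for
$i=p-1$. For $i=1$ it gives $G=L\le S_p\times\AGL(1,p)$, so \eqref{B4} holds.
\end{proof}

\end{document}
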